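# Asymptotic safety of gravity and an upper bound on the Higgs boson mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** If gravity is asymptotically safe, an ultraviolet fixed point may determine the Higgs boson mass. The known prediction, about 128 GeV for the present top quark mass, rests on a truncated flow of the quartic coupling $\lambda$. Supposing that the fixed point is invariant under constant shifts of the Higgs field, we derive $\lambda$ from the exact flow equation, to all orders in gravity and to leading order in the small matter couplings. If one gravitational critical exponent exceeds twice the scaling dimension of the Higgs field, the known prediction follows. If there are two relevant gravitational couplings and both exponents exceed this value, the non-minimal coupling $\xi$ is free. It shifts $\lambda$ by $C\xi^2$, where $C$ is fixed by the shift-symmetric flow alone. We prove $C<0$ for Einstein–Hilbert flows with increasing and convex threshold functions, and bound $|C|$ from below when the exponents are real. The known prediction then becomes an upper bound. In an example where the Standard Model is supplemented only by fields that couple to it gravitationally, the measured 125 GeV is reached for $|\xi|\lesssim0.17$.

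---

A quantum field theory of gravity can hold at all energies if its renormalization group flow starts at an ultraviolet fixed point (FP) [1]. Such a FP was found in [2] with the functional renormalization group equation of [3]. It has persisted in many approximations, with and without matter (for a review see [4]). Couplings that are irrelevant at the FP are calculable. Shaposhnikov and Wetterich [5] applied this to the quartic coupling $\lambda$ of the Higgs doublet $H$. They added a term $A_\lambda\lambda$ to its Standard Model (SM) beta function above a transition scale $k_{tr}\approx10^{19}$ GeV. For $A_\lambda>0$ they found $\lambda(k_{tr})\approx0$, and hence $m_H\approx126$ GeV within a few GeV. Later work supported the sign of $A_\lambda$ [6,7] and refined the running below $k_{tr}$ [8–10].

With present central values the prediction lies about 3 GeV above the measured mass. Proposed remedies involve new particles interacting with the SM [11–13], four-quark interactions [14], or a non-polynomial direction in the Higgs potential [15].

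It is also known that $\lambda$ does not flow in isolation. In the truncations of [16,17] two couplings quadratic in the scalar field are relevant, so that the non-minimal coupling $\xi$ to the curvature is a free parameter. In other truncations $\xi$ is irrelevant [18,19]. The work closest to ours is [20]. There a term $\propto\xi^2$ in the flow of $\lambda$ was computed in a particular truncation, and its effect was estimated from the zero of the beta function. The sign of that estimate is opposite to that of the cosmological constant at the FP.

The flowing action $\Gamma_k$ contains the fluctuations with momenta above $k$. It includes all operators, among them

$$
\Gamma_k=\int\!\sqrt g\,\Big\{U_k(\rho)-\tfrac12F_k(\rho)R+\dots\Big\},\qquad \rho=H^\dagger H. \tag{1}
$$

We normalize $H$ canonically at low energies and write $F=M^2+2\xi\rho+\dots$, where $M$ is the reduced Planck mass. The cosmological constant and the Fermi scale are negligible in Planck units. We therefore impose $U(0)=U'(0)=0$, so that $U=\lambda\rho^2+\dots$. We use $t=\ln(k/M)$.

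In this Letter we show, without truncating $\Gamma_k$, how $\lambda$ is determined. For two relevant gravitational couplings and free $\xi$, the leading-order result is

$$
\lambda(k_{tr})=\lambda_1+C\,(\xi-\xi_1)^2 . \tag{2}
$$

Here $\xi_1$ is of second order and $\lambda_1$ of fourth order in the gauge couplings $g_i$ and the top Yukawa coupling $h$. The term $\lambda_1$ is of the order considered in [5]. We give an exact expression for $C$. We then prove for a class of Einstein–Hilbert flows that $C<0$ whenever $\xi$ is free.

The origin of (2) is simple. A shift-symmetric FP does not notice a constant Higgs field. Such a field can enter the ultraviolet data only by making the relevant gravitational couplings depend on $\rho$. If the quartic couplings are irrelevant, this dependence is linear, so $\rho$ traces a straight line in the space of relevant couplings. A small Fermi scale makes the line tangent to the surface of vanishing vacuum energy. The quartic coupling then measures how this surface curves away from its tangent.

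To make this precise, take a cutoff that is independent of $H$ and has a prescribed dependence on $k$. The exact flow equation then commutes with constant shifts of $H$. Let $\Delta=1+\eta/2$ be the scaling dimension of $H$ at the FP, and let $\tilde\Gamma(t)$ be the action in dimensionless variables, with $\tilde H\propto He^{-\Delta t}$. Denote the shift $\tilde H\to\tilde H+\chi$ by $T_\chi$ and its generators by $\mathcal D$. Then

$$
\tilde\Gamma(t)\ \text{is a solution}\quad\Longrightarrow\quad T_{\chi e^{-\Delta t}}\tilde\Gamma(t)\ \text{is a solution}. \tag{3}
$$

We say that a functional $O$ has *degree* at most $n$ if $\mathcal D^{n+1}O=0$. Thus $\rho^2$ has degree four and $|\partial H|^4$ has degree zero. The vertices linear in $g_i$ or $h$ have degree at most one.

Consider a shift-symmetric FP and an eigenperturbation $e^{-\theta t}O$. Differentiating (3) with respect to $\chi$ shows that $\mathcal DO$ either vanishes or is an eigenperturbation with exponent $\theta+\Delta$. We take the exponents to be bounded from above, so repeated application of $\mathcal D$ ends at a shift-symmetric operator. The exponents therefore come in towers $\theta_i-n\Delta$, where $\theta_i$ belongs to the shift-symmetric sector and $n$ is the degree. Within truncations this pattern was found in [16,17].

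Each relevant gravitational operator $O_i$ thus has partners $\rho O_i+\dots$ and $\rho^2O_i+\dots$, with exponents $\theta_i-2\Delta$ and $\theta_i-4\Delta$. The exact counterpart of the anomalous dimension of [5] is

$$
A_\lambda=4\Delta-\max_i\mathrm{Re}\,\theta_i . \tag{4}
$$

Our assumptions are the following.

(i) There is a shift-symmetric FP with $g_i=h=0$. (The flow preserves this symmetry [21].) A shift-symmetric trajectory connects it to the low energy regime, where $U_k=O(k^4)$ and $F_k=M^2+O(k^2)$, and the same estimates hold after differentiation in $t$.

(ii) The shift-symmetric sector has finitely many relevant gravitational couplings $c_i$, and $A_\lambda>0$. We take the $c_i$ to be nonlinear scaling fields [22], which run exactly as $e^{-\Theta t}c$ with a matrix $\Theta$ of eigenvalues $\theta_i$. This presupposes that there are no resonances among the $\theta_i$.

(iii) The only other relevant couplings allowed by the symmetries are the gauge and Yukawa couplings and the coefficients $b_i$ of $\rho O_i+\dots$ with $\mathrm{Re}\,\theta_i>2\Delta$.

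We work order by order in $g_i$, $h$ and $b_i$. No expansion in the gravitational couplings is made.

First we establish a power counting. Count $g_i$ and $h$ as order $\epsilon$ and $b_i$ as order $\epsilon^2$, and expand $\tilde\Gamma=\sum_n\epsilon^n\tilde\Gamma_n$. We claim that $\tilde\Gamma_n$ has degree at most $n$. This holds for $n=0$ by (i). For $n\geq1$ the flow equation reads

$$
\partial_t\tilde\Gamma_n=L(t)\tilde\Gamma_n+S_n . \tag{5}
$$

Here $L(t)$ is the linearization about $\tilde\Gamma_0$, which does not raise the degree. The source $S_n$ is a sum of shift-covariant multilinear expressions in lower $\tilde\Gamma_m$ whose orders add up to $n$. By induction and the Leibniz rule, $S_n$ has degree at most $n$.

Modulo functionals of degree at most $n$, eq. (5) is therefore homogeneous. Since $\tilde\Gamma_n\to0$ for $t\to\infty$, what remains must consist of relevant perturbations of degree larger than $n$. For $n\geq2$ there are none, by (iii). For $n=1$ there are only the $b_i$, which do not appear at this order. This proves the claim.

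It follows that the coefficient of $\rho^j$ in $U$ or $F$ starts at order $\epsilon^{2j}$. The signs of $g_i$ and $h$ can be absorbed in the fields. At leading order, $U'(0)$ and $\xi$ are thus linear in $(b_i,g_i^2,h^2)$, and $\lambda$ is a quadratic form in the same variables.

We next compute the part of this form that is quadratic in $b$, and set $g_i=h=0$ for this purpose. By the power counting, the limit

$$
\hat\Gamma(t;\chi)=\lim_{\epsilon\to0}T_{\chi e^{-\Delta t}/\epsilon}\,\tilde\Gamma(t)
=\sum_n\frac{e^{-n\Delta t}}{n!}\,(\chi\cdot\mathcal D)^n\tilde\Gamma_n(t) \tag{6}
$$

exists order by order in $\chi$. It solves the flow equation by (3). It is shift symmetric, because $\mathcal D^{n+1}\tilde\Gamma_n=0$. Its term of order $\chi^n$ is $o(e^{-n\Delta t})$ for $t\to\infty$, because $\tilde\Gamma_n\to0$.

Hence (6) is a family of shift-symmetric trajectories that emanate from the FP. Their scaling fields can be expanded as $c+b\rho+d\rho^2+\dots$, with $\rho=\chi^\dagger\chi$. The running scaling fields are smooth functions of $\hat\Gamma(t;\chi)$, so $e^{-\Theta t}d=o(e^{-4\Delta t})$. Since $\mathrm{Re}\,\theta_i<4\Delta$, this forces $d=0$. All higher coefficients vanish in the same way.

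Let $\mathcal U_k(c)$ and $\mathcal F_k(c)$ be the vacuum energy and the squared Planck mass on the shift-symmetric trajectory $c$. We have shown that

$$
U_k(\rho)=\mathcal U_k(c+b\rho),\qquad F_k(\rho)=\mathcal F_k(c+b\rho), \tag{7}
$$

up to terms with more powers of $b$ than of $\rho$. For $k\to0$ this gives

$$
b\cdot\nabla\mathcal U=0,\qquad \xi=\tfrac12\,b\cdot\nabla\mathcal F,\qquad \lambda=\tfrac12\,b_ib_j\,\partial_i\partial_j\,\mathcal U . \tag{8}
$$

The first equation is the condition for a small Fermi scale. We assume the generic situation in which it is a non-trivial constraint.

Suppose that exactly one exponent exceeds $2\Delta$. The constraint then gives $b=0$, or $b=O(g_i^2,h^2)$ when the gauge and Yukawa couplings are restored. Consequently $\lambda(k_{tr})$ is of fourth order in these couplings. This is the prediction of [5], now obtained with all operators included.

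If $N\ge2$ exponents exceed $2\Delta$ in real part, then $N-1$ free parameters remain, and (8) gives their effect on $\lambda$. The condition $A_\lambda>0$ alone therefore does not fix the Higgs boson mass.

For two relevant couplings $c_i$ with $2\Delta<\mathrm{Re}\,\theta_{1,2}<4\Delta$ there are no resonances, and (8) can be evaluated further. Both $\mathcal U_k/k^4$ and $\mathcal F_k/k^2$ depend only on $e^{-\Theta t}c$. The operator $\mathcal E=(\Theta c)\cdot\nabla$ therefore acts as $4-\partial_t$ on $\mathcal U_k$ and as $2-\partial_t$ on $\mathcal F_k$. By (i),

$$
\mathcal E\,\mathcal U_k\to0,\qquad \mathcal E^2\mathcal U_k\to0,\qquad \mathcal E\mathcal F_k\to2M^2\qquad(k\to0). \tag{9}
$$

The constraint in (8) is thus solved by $b=\sigma\Theta c$, with $\xi=\sigma M^2$. The identity $\Theta^2=(\theta_1+\theta_2)\Theta-\theta_1\theta_2$ gives

$$
(\Theta c)_i(\Theta c)_j\,\partial_i\partial_j\,\mathcal U_k
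=\big[\mathcal E^2-(\theta_1+\theta_2)\mathcal E\big]\mathcal U_k+\theta_1\theta_2\;c\cdot\nabla\mathcal U_k . \tag{10}
$$

Combining (8)–(10) we obtain

$$
\lambda=C\xi^2,\qquad C=\frac{\theta_1\theta_2}{2}\,\frac{c\cdot\nabla\mathcal U}{M^4}. \tag{11}
$$

The coefficient is set by the cosmological constant that appears when both scaling fields are increased by a common factor. It is unchanged by linear redefinitions of the $c_i$. With gauge and Yukawa couplings restored, $\lambda$ at leading order is a quadratic polynomial in $\xi$ with the same leading coefficient. Completing the square gives (2).

Let us now turn to the sign of $C$, for which we need a definite gravitational flow. With $u=U/k^4$, $w=F/2k^2$ and $v=u/w$, consider Einstein–Hilbert flows with $\Delta=1$ and

$$
\dot u=-4u+P(v),\qquad \dot w=-2w+Q(v),\qquad P',Q'>0,\quad P'',Q''\geq0 . \tag{12}
$$

A dot denotes $\partial_t$, and we require $w>0$ at the FP.

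The flow of [23] belongs to this class. For $N_S$ scalars, $N_F$ Weyl fermions and $N_V$ gauge bosons, and with $x=1/(1-v)$, it has

$$
P=\frac{N_S-2N_F+2N_V-\frac83+\frac{20}3x}{32\pi^2},\qquad
Q=\frac{-N_S-N_F+4N_V+\frac{43}6+\frac{75}2x}{96\pi^2}. \tag{13}
$$

The flow of [16], one of the computations used in [5], also belongs to the class in its one-loop form. There $P=(6x-3)/32\pi^2$ and $Q=(21+16x+40x^2)/384\pi^2$, which gives $\theta_{1,2}\approx2.4\pm1.4i$.

For $X=(u,w)$ the linearized flow is governed by

$$
J=\begin{pmatrix}\alpha-4&-\alpha v\\ \beta&-2-\beta v\end{pmatrix},\qquad \alpha=\frac{P'}{w},\quad \beta=\frac{Q'}{w}. \tag{14}
$$

A star will denote FP values. Evaluating $\det(J_*+2)$ and $\det(J_*+4)$ gives

$$
(\theta_1-2)(\theta_2-2)=2\beta_*v_*,\qquad (4-\theta_1)(4-\theta_2)=2\alpha_* . \tag{15}
$$

The eigenvectors are $(-m_i,1)$, where

$$
m_i=\frac{\theta_i-2}{\beta_*}-v_*=\frac{\alpha_*(\theta_i-2)}{\beta_*(4-\theta_i)} . \tag{16}
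$$

For $v_*<0$, eq. (15) implies $\theta_2<2<\theta_1<4$. Then $A_\lambda>0$, $\xi$ is not free, and the prediction of [5] holds. The case $2<\mathrm{Re}\,\theta_{1,2}<4$ requires $v_*>0$. We show that in this case $C<0$.

Let $X(t)$ be the trajectory with vanishing vacuum energy. For $t\to-\infty$ it has $u\to P(0)/4$ and $w\simeq\frac12e^{-2t}$. Define

$$
I(t)=\exp\Big[6t-\int_{-\infty}^t(\alpha-\beta v)\,dt'\Big],
$$

so that $\dot I=-I\,\mathrm{tr}J$. Any variation $Y$ obeying $\dot Y=JY+\Sigma$ satisfies

$$
\partial_t\big[I\det(\dot X,Y)\big]=I\det(\dot X,\Sigma),\qquad
\lim_{t\to-\infty}I\det(\dot X,Y)=\frac{\delta U}{M^4}. \tag{17}
$$

Here $\delta U$ is the associated variation of the low energy vacuum energy, and we only need sources that are $O(k^2)$ for small $k$. To check the limit, note that $\alpha$, $\beta$, $v$ and $\dot u$ are $O(k^2)$. The linearized equations then show that $\delta U_k=k^4Y_u$ converges, while $\delta F_k=2k^2Y_w$ grows at most like $\ln k$. Only the term $-\dot wY_u$ of the determinant survives.

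First, let the exponents be complex, and assume as in (i) that $X(t)$ reaches the FP. Take $Y=c\cdot\nabla X$, for which $\Sigma=0$. By (17), $I\det(\dot X,Y)$ is constant and equal to $c\cdot\nabla\mathcal U/M^4$. Near the FP we have $Y\simeq z$ and $\dot X\simeq J_*z$, with $z=X-X_*$. Moreover,

$$
\det(J_*z,z)=-\beta_*(z_u+m_1z_w)(z_u+m_2z_w)=-\beta_*|z_u+m_1z_w|^2 . \tag{18}
$$

This form is negative definite, since $m_1$ is not real. Thus $c\cdot\nabla\mathcal U<0$, and (11) gives $C<0$.

Consider now real exponents, $2<\theta_2\le\theta_1<4$. Here we can also prove that the trajectory reaches the FP, and we can bound $C$. Eq. (16) gives $m_1\geq m_2>0$, and (15) gives $\alpha_*<2$. By convexity,

$$
P(0)\geq P(v_*)-v_*P'(v_*)=(4-\alpha_*)u_*>0 .
$$

For small $k$ the trajectory therefore lies in the region

$$
0<v<v_*,\qquad \zeta\equiv u-u_*+m_2(w-w_*)>0 . \tag{19}
$$

Throughout this region $w>w_*$. We check that the trajectory cannot leave it as $t$ increases.

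The flow of $v$ is $\dot v=-2v+(P-vQ)/w$. This is positive at $v=0$, and equals $-2v_*(1-w_*/w)<0$ at $v=v_*$. On the line $\zeta=0$ one has $v=-m_2+(u_*+m_2w_*)/w$, which is convex in $w$. Since $P+m_2Q$ is increasing and convex, $\dot\zeta=-4u-2m_2w+P+m_2Q$ is convex in $w$ along this line. The line is an eigendirection, so $\dot\zeta$ vanishes at $w_*$ together with its first derivative. Hence $\dot\zeta\geq0$ on the line, and the region is invariant.

Inside the region,

$$
r\equiv-\dot w=2w-Q(v)>2(w-w_*) .
$$

Thus $w\to w_*$, and (19) forces $X\to X_*$. With $y=w_*/w$ we also have $\alpha\le y\alpha_*$ and $\beta\leq y\beta_*$.

Next we control the slope $m=\dot u/r$. From $\ddot X=J\dot X$ one finds

$$
\dot m=\alpha v+(\alpha+\beta v-2)m+\beta m^2,\qquad \frac{dr}{dw}=2+\beta(v+m). \tag{20}
$$

At the FP the right side of the first equation has the positive roots $m_{1,2}$, so that $\alpha_*+\beta_*v_*<2$. Along the trajectory it is therefore positive for $m\le0$ and negative at $m=m_2$. Since $m\to0$ for $t\to-\infty$, it follows that $0\le m\le m_2$. Using (16), we conclude that

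$$
u\geq\tfrac14P(0),\qquad 2(w-w_*)\le r\le\theta_2(w-w_*). \tag{21}
$$

We now apply (17) to $Y=\partial_\rho^2X$ at $\rho=0$, taken along the line $c+\rho\,\Theta c$. The first derivative along this line is $-\dot X$. The source is then the second derivative of the right side of (12) in the direction $\dot X$:

$$
\Sigma=\big(P''\dot v^2+2P'\dot v\,r/w,\ \ Q''\dot v^2+2Q'\dot v\,r/w\big),\qquad \dot v=(m+v)\,r/w . \tag{22}
$$

All its terms are non-negative, so

$$
\det(\dot X,\Sigma)=mr\Sigma_w+r\Sigma_u\geq2\alpha vr^3/w .
$$

In the ultraviolet $Y$ is quadratic in $X-X_*$, because the scaling fields are linear in $\rho$. Up to powers of $t$, this gives $I\det(\dot X,Y)=O(e^{(\theta_1-2\theta_2)t})$, which tends to zero. In the infrared $\delta U=2\lambda=2CM^4$, by (8) with $\sigma=1$. Integration of (17) yields

$$
C=-\frac12\int_{-\infty}^{\infty}I\det(\dot X,\Sigma)\,dt\ \le\ -\int_{-\infty}^\infty W\,\frac{\alpha v}{w}\,dt,\qquad W=Ir^3 . \tag{23}
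$$

It remains to bound the weight $W$, which tends to one for $t\to-\infty$. By (14), (16) and (20),

$$
-\partial_t\ln W=\alpha+2\beta v+3\beta m\le2\nu y,\qquad \nu=\theta_2-\tfrac12\theta_1>0 .
$$

With $dt=-dw/r$ and the lower bound on $r$ in (21), this integrates to $W\ge(1-y)^\nu$. In (23) we insert $\alpha\ge P'(0)/w$, $v\geq P(0)/4w$ and the upper bound on $r$. The remaining integral is $\int_0^1y^2(1-y)^{\nu-1}dy$, and we arrive at

$$
C\ \le\ -\frac{P(0)\,P'(0)}{2\,\theta_2\,w_*^3\;\nu(\nu+1)(\nu+2)}\ <\ 0 . \tag{24}
$$

This completes the proof that $C<0$.

These findings can be illustrated by the flow used in [5], which is soluble in closed form. It corresponds to $Q=2w_*$ and $P=a+A_\lambda w_*v$, where $a$ is the constant term in the flow of the vacuum energy. We take $a>0$ and $0<A_\lambda<2$. This is the boundary case $Q'=0$ of (12), with $\theta_1=4-A_\lambda$ and $\theta_2=2$.

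In terms of $\mathcal F_k=c_2+2w_*k^2$ the solution is

$$
\mathcal U_k=c_1\mathcal F_k^{A_\lambda/2}+\frac{a}{4w_*^2}\Big[\frac{\mathcal F_k^2}{4-A_\lambda}-\frac{c_2\,\mathcal F_k}{2-A_\lambda}\Big]. \tag{25}
$$

At $k=0$ this becomes $\mathcal U=c_1c_2^{A_\lambda/2}-Kc_2^2$, with $K=a/[2w_*^2(4-A_\lambda)(2-A_\lambda)]$. Eq. (11) then gives

$$
C=-\frac{a}{4w_*^2}=-8\pi(4-A_\lambda)\,G_*\Lambda_* , \tag{26}
$$

where $G_*=1/16\pi w_*$ and $\Lambda_*=v_*/2$ are the dimensionless Newton and cosmological constants. For $A_\lambda\to0$ the bound (24) approaches this value, so its numerical coefficient cannot be improved.

Eq. (7) also supplies the whole potential in the Einstein frame:

$$
\frac{U}{F^2}=K\Big[\frac{1+ps}{(1+s)^{p}}-1\Big],\qquad s=\frac{2\xi\rho}{M^2},\quad p=2-\frac{A_\lambda}2 . \tag{27}
$$

Its expansion reproduces (26). For $\xi>0$ it is bounded from below, although $\lambda<0$. Unlike [5], we do not require $\lambda$ to be positive at all scales. The electroweak vacuum is then metastable, as it is in the SM for the measured central values [9,10].

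Finally, we convert (2) into a Higgs boson mass. We assume SM running below $k_{tr}$ and use the fit of [9] at $1.2\times10^{19}$ GeV, with masses in GeV:

$$
\lambda=-0.0143-0.0066\,(m_t-173.34)+0.0018\,\frac{\alpha_s-0.1184}{0.0007}+0.0029\,(m_H-125.15). \tag{28}
$$

For the inputs $m_t=172.4$ GeV and $\alpha_s=0.1180$ quoted in [10], this gives

$$
m_H\simeq128\ \text{GeV}+345\ \text{GeV}\times\big[\lambda_1+C(\xi-\xi_1)^2\big]. \tag{29}
$$

The error of $0.7$ GeV in $m_t$ moves the first term by about $1.6$ GeV. We have not computed $\lambda_1$ and $\xi_1$. Both are suppressed by a loop factor. For anomalous dimensions of order one, the estimate of [5] suggests $|\lambda_1|\lesssim10^{-3}$.

For $C<0$ the mass is largest at $\xi=\xi_1$, where one recovers the prediction of [5]. Neglecting $\lambda_1$, the measured value $m_H=125.2$ GeV is reached at

$$
|\xi-\xi_1|\simeq\sqrt{0.009/|C|}. \tag{30}
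$$

As an example, take the flow (13) for the SM together with 45 gauge bosons that couple to it only through gravity. Then $N_S=4$, $N_F=45$ and $N_V=57$. The FP is the root below one of $1117v^2-1570v+288=0$, and one finds

$$
v_*=0.217,\qquad w_*=0.1235,\qquad \theta_1=3.70,\qquad \theta_2=2.13,\qquad \nu=0.283 . \tag{31}
$$

With $P(0)=1/\pi^2$ and $P'(0)=5/24\pi^2$, eq. (24) gives $C\le-0.32$. The measured mass is therefore obtained for $|\xi-\xi_1|\lesssim0.17$. In the truncation of [23] each value of $\rho$ flows independently, so $\lambda=C\xi^2$ receives no higher corrections in $\xi$ there.

Whether $\xi$ is free depends on the particle content and, at present, on the truncation. For the SM fields alone, the flow (13) has $v_*\approx-10$ [20]. Then $\xi$ is not free, and the mechanism does not close the gap of 3 GeV. We have also not proved $C<0$ beyond the class (12). Eqs. (8) and (11), however, hold for the exact flow under assumptions (i)–(iii). They reduce both questions to computations in the shift-symmetric sector, which need no Higgs potential.

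In conclusion, we have derived the leading-order Higgs self-coupling at a shift-symmetric FP from the exact flow equation. The number of gravitational exponents above $2\Delta$ decides whether the Higgs boson mass is fixed. For one such exponent, the prediction of [5] holds without truncation. For two relevant gravitational couplings with both exponents above $2\Delta$, it is replaced by the relation (29) between $m_H$ and $\xi$. In all flows of the class (12) with a free non-minimal coupling, the earlier prediction is the maximum of this relation. A Higgs boson lighter than that maximum can thus be compatible with asymptotic safety, without new interactions of the SM particles. Its mass then determines $|\xi-\xi_1|$.

**References**

[1] S. Weinberg, in *General Relativity: An Einstein Centenary Survey*, eds. S. W. Hawking and W. Israel (Cambridge University Press, 1979), p. 790.

[2] M. Reuter, Phys. Rev. D 57 (1998) 971.

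[3] C. Wetterich, Phys. Lett. B 301 (1993) 90.

[4] A. Eichhorn, arXiv:2606.21522.

[5] M. Shaposhnikov, C. Wetterich, Phys. Lett. B 683 (2010) 196, arXiv:0912.0208.

[6] A. Eichhorn, Y. Hamada, J. Lumma, M. Yamada, arXiv:1712.00319.

[7] J. M. Pawlowski, M. Reichert, C. Wetterich, M. Yamada, arXiv:1811.11706.

[8] F. Bezrukov, M. Yu. Kalmykov, B. A. Kniehl, M. Shaposhnikov, arXiv:1205.2893.

[9] D. Buttazzo et al., arXiv:1307.3536.

[10] G. Hiller, T. Höhne, D. F. Litim, T. Steudtner, arXiv:2401.08811.

[11] J. H. Kwapisz, arXiv:1907.12521.

[12] A. Eichhorn, M. Pauly, S. Ray, arXiv:2107.07949.

[13] *Planck-Scale Higgs Criticality Points to a TeV-Scale B−L Sector and Resonant Leptogenesis*, arXiv:2612.40851.

[14] C. Wetterich, arXiv:2601.16731.

[15] Á. Pastor-Gutiérrez, J. M. Pawlowski, M. Reichert, arXiv:2207.09817.

[16] G. Narain, R. Percacci, arXiv:0911.0386.

[17] G. Narain, C. Rahmede, arXiv:0911.0394.

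[18] K. Oda, M. Yamada, arXiv:1510.03734.

[19] A. Eichhorn, M. Pauly, arXiv:2009.13543.

[20] C. Wetterich, Universe 7 (2021) 45, arXiv:1911.06100.

[21] C. Laporte, A. D. Pereira, F. Saueressig, J. Wang, arXiv:2110.09566.

[22] F. J. Wegner, Phys. Rev. B 5 (1972) 4529.

[23] C. Wetterich, M. Yamada, arXiv:1906.01721, eqs. (5) and (6).
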